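\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mcd}{\mathcal{D}}
\newcommand{\mco}{\mathcal{O}}
\newcommand{\mcr}{\mathcal{R}}
\newcommand{\mcl}{\mathcal{L}}
\newcommand{\mcn}{\mathcal{N}}
\newcommand{\mbc}{\mathbb{C}}
\newcommand{\mbd}{\mathbb{D}}
\newcommand{\mbp}{\mathbb{P}}
\newcommand{\mbq}{\mathbb{Q}}
\newcommand{\mbs}{\mathbb{S}}
\newcommand{\mbv}{\mathbb{V}}
\newcommand{\mbz}{\mathbb{Z}}
\newcommand{\FL}{\mathrm{FL}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\ic}{\mathrm{ic}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
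\numberwithin{equation}{subsection}

\begin{document}
\title{Radon transforms between flag varieties and the Fourier-Laplace transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We express every Radon transform between two partial flag varieties of a vector space as the Fourier-Laplace transform of an explicit extension, both for twisted quasi-coherent $\mcd$-modules and for mixed Hodge modules. A variant holds for all semisimple groups. This extends theorems of Reichelt and Dirks, in which the source is a projective space.
\end{abstract}

\section*{Introduction}

Each orbit of a semisimple group on a product $X\times Y$ of two of its flag varieties defines a Radon transform from $\mcd$-modules on $X$ to $\mcd$-modules on $Y$. Examples are the $d$-plane transform of Brylinski \cite{Br}, the intertwining functors of Beilinson and Bernstein \cite{BB} and the Grassmann duality of Marastoni \cite{Ma}; see also \cite{MT,Ya}.

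When $X$ is a projective space, these functors can be computed by the Fourier-Laplace transform. Brylinski \cite{Br} proved this for the hyperplane transform of holonomic modules. D'Agnolo and Eastwood \cite{AE} removed the holonomicity assumption and also treated the complement of the incidence variety. Reichelt \cite{Re} allowed $Y$ to be any Grassmannian, and Dirks \cite{Di} lifted Reichelt's theorem to mixed Hodge modules. In all these cases $X\times Y$ has just two orbits, and both have smooth closure.

In this paper $X$ and $Y$ are arbitrary partial flag varieties of a vector space $V$. We prove the comparison for every orbit, for its two standard extensions and its minimal extension, for every twist that the orbit admits, and for all quasi-coherent complexes (Theorem \ref{thm:main}). For minimal extensions the answer is governed by a piecewise linear bijection $w\mapsto w^\vee$ on integer matrices. The untwisted statements lift to mixed Hodge modules, with explicit Tate twists (Theorem \ref{thm:hodge}). As in \cite{Re}, the comparison takes place on a Stiefel variety, which is open in a representation of $GL(V)$. For a general group no such variety exists (Proposition \ref{prop:G2}). If it is replaced by the multicone over $Y$, the comparison holds for the two standard kernels of every orbit of every semisimple group (Theorem \ref{thm:G}). We do not obtain a formula for minimal extensions in that generality.

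The proof takes place at the level of kernels. We first compute the Fourier-Laplace transform for families of vector spaces with determinantal hypersurfaces removed (Proposition \ref{prop:key}). For a single matrix space this is known from the theory of prehomogeneous vector spaces \cite{Gy}. We then present every orbit by such a family. Minimal extensions require the transform of the simple twisted modules on matrix Schubert varieties (Proposition \ref{prop:simple}). The case of rank strata is classical, cf.\ \cite{BG}. For complete flags and zero twist, the resulting bijection is studied by Ma, Qiu, Yun and Zou \cite[Appendix D]{MQYZ}, and the projective duality of the orbits is described by Singh \cite{Si}. Our recursion for $w^\vee$ is a variant of Viennot's shadow construction \cite{Vi}. Its proof combines a counting argument of Evens and Mirkovi\'c \cite{EM} with hyperbolic restriction \cite{Bra}.

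\section{Preliminaries}

We fix conventions for twisted $\mcd$-modules, define the Radon transforms, and list the properties of the Fourier-Laplace transform that will be used.

\subsection{$\mcd$-modules}

Varieties are quasi-projective over $\mbc$. We refer to \cite{HTT} and use the notation of \cite{Re}. Thus $f_+$ is the direct image, $f^+$ is the derived inverse image of $\mco$-modules (with no shift), $\otimes$ is the derived tensor product over $\mco$, and $\mbd$ is duality. We put $f_\dag=\mbd f_+\mbd$ and $f^\dag=\mbd f^+\mbd$. For a locally closed embedding $i$, the minimal extension is denoted by $i_{\ic}$.

Base change reads $f^+g_+[d]\simeq g'_+f'^+[d']$, where $d,d'$ are the relative dimensions of $f,f'$. If $g$ is an embedding, this is the compatibility of $f^+$ with local cohomology, so it suffices that the reduced fibre product be smooth.

A \emph{twist} is a formal complex linear combination $\tau=\sum c_i\mcl_i$ of line bundles. It defines a ring $\mcd^\tau$ of twisted differential operators, and the above operations extend to such rings \cite{Ka}. Twists add under $\otimes$ and change sign under $\mbd$. We omit pullbacks of twists from the notation. Nowhere vanishing sections $s_i$ of the $\mcl_i$ make $\mco$ a $\mcd^\tau$-module, namely $\mco\cdot\prod s_i^{c_i}$. Multiplying the $s_i$ by constants does not change this module.

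If $K$ is a complex on $X\times Y$ with twist $\beta-\alpha$, we set
\[
M\diamond K=\pi_{2+}(\pi_1^+M\otimes K)\in D^b_{qc}(\mcd_Y^\beta)\qquad\text{for } M\in D^b_{qc}(\mcd_X^\alpha).
\]

\begin{lem}\label{lem:finite}
Let a connected group act on $X$ and $Y$, with $X$ projective and homogeneous. Let $K$ be regular holonomic with invariant characteristic variety. Then $\diamond K$ preserves coherence, holonomicity and regular holonomicity, and $\mbd(M\diamond K)\simeq\mbd M\diamond\mbd K$ for coherent $M$.
\end{lem}

\begin{proof}
An invariant conic Lagrangian variety annihilates the tangent spaces of the orbits. As $X$ is homogeneous, it contains no covector $(\xi,0)$ with $\xi\neq0$. So the tensor product $\pi_1^+M\otimes K$ is non-characteristic. Non-characteristic inverse images and proper direct images preserve coherence and commute with duality \cite[\S\S2.4, 2.5, 2.7]{HTT}. All operations involved preserve (regular) holonomicity.
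\end{proof}

This applies to all the Radon transforms and extension functors below.

\begin{lem}\label{lem:glue}
Let $P,P'$ be twisted $\mcd$-modules on a vector bundle over an irreducible variety $\Omega$. Suppose that they are isomorphic Zariski locally on $\Omega$, and that $P$ has only scalar endomorphisms over every nonempty open subset of $\Omega$. Then $P\simeq P'$.
\end{lem}

\begin{proof}
Choose isomorphisms $\varphi_i$ over the members $\Omega_i\ne\emptyset$ of an open cover. Rescale $\varphi_i$ so that it agrees with $\varphi_1$ over $\Omega_1\cap\Omega_i$. Then $\varphi_j^{-1}\varphi_i$ is a scalar, and it equals $1$ over the nonempty set $\Omega_1\cap\Omega_i\cap\Omega_j$. So the $\varphi_i$ glue.
\end{proof}

\subsection{Radon transform}\label{sec:radon}

Fix positive integers $a_1,\dots,a_m$ and $b_1,\dots,b_l$ whose sums $p$ and $k$ are at most $\dim V$. Let $X$ and $Y$ be the varieties of flags
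\[
0=S_0\subset\dots\subset S_m=S\subseteq V,\qquad V=U^0\supset\dots\supset U^l,
\]
with $\dim S_i/S_{i-1}=a_i$ and $\dim U^{j-1}/U^j=b_j$. Fix a flag $B=B^0\supset\dots\supset B^l=0$ in $B=\mbc^k$ with $\dim B^{j-1}/B^j=b_j$. The spaces
\[
W=\Hom(B,V)=V^k,\qquad \hat W=\Hom(V,B)=\hat V^k
\]
are dual under the trace pairing. Let $r:\mbs\to\hat W$ be the open embedding of the Stiefel variety of surjections. The map $\hat\pi:\mbs\to Y$, $\lambda\mapsto\lambda^{-1}(B^\bullet)$, is smooth and surjective.

A \emph{type} is an $m\times l$ matrix $w$ of nonnegative integers with $\sum_jw_{ij}\le a_i$ and $\sum_iw_{ij}\le b_j$. We write $|w|=\sum w_{ij}$. Linear maps $x:S\to B$, resp.\ $y:B\to S$, have type $w$ if for all $i,j$
\[
\rk(x:S_i\to B/B^j)=\sum_{i'\le i,\,j'\le j}w_{i'j'},\quad\text{resp.}\quad
\rk(y:B^{j-1}\to S/S_{i-1})=\sum_{i'\ge i,\,j'\ge j}w_{i'j'}.
\]
Choose a basis of $S$, divided into $m$ blocks, such that $S_i$ is spanned by the blocks $\le i$. Choose a basis of $B$, divided into $l$ blocks, such that $B^j$ is spanned by the blocks $>j$. A \emph{matching} is a linear map that sends some basis vectors to distinct basis vectors and the rest to zero. Its type counts the matched pairs between block $i$ of $S$ and block $j$ of $B$. By Gaussian elimination, the maps of a given type form a single orbit of the group of flag-preserving automorphisms of $S$ and $B$. We obtain smooth irreducible subvarieties
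\begin{align*}
Z'_w&=\{(S_\bullet,\lambda)\mid \lambda|_S\text{ has type }w\}\subset X\times\hat W,\\
\check Z_w&=\{(S_\bullet,y)\mid y(B)\subset S,\ y:B\to S\text{ has type }w\}\subset X\times W.
\end{align*}
Let $Z_w\subset X\times Y$ be the locus where $S\to V/U^l$ has type $w$. The nonempty $Z_w$ are exactly the $GL(V)$-orbits.

Now let $\alpha_1,\dots,\alpha_m,\beta_1,\dots,\beta_l$ be complex numbers with real part in $[0,1)$. They define twists
\[
\alpha=\sum\alpha_i\det(S_i/S_{i-1})\ \text{ on }X,\qquad\beta=\sum\beta_j\det(U^{j-1}/U^j)\ \text{ on }Y.
\]
The pullback of $\beta$ to $\mbs$ is trivialized by $\lambda$. Call $w$ \emph{admissible} if
\[
w_{ij}=0\ \text{ for }\alpha_i\ne\beta_j,\qquad
\sum_jw_{ij}=a_i\ \text{ for }\alpha_i\neq0,\qquad
\sum_iw_{ij}=b_j\ \text{ for }\beta_j\ne0.
\]
If all $\alpha_i$ and $\beta_j$ vanish, every type is admissible.

Let $x$ have admissible type $w$. Filter $S_i/S_{i-1}$ by the preimages of the $B^j$, and $B^{j-1}/B^j$ by the images of the $S_i$. Then $x$ identifies the two graded pieces with index $(i,j)$, which have dimension $w_{ij}$. For each $c\neq0$, taking determinants gives an isomorphism
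\[
\Delta_c(x):\bigotimes_{\alpha_i=c}\det(S_i/S_{i-1})\longrightarrow\bigotimes_{\beta_j=c}\det(B^{j-1}/B^j).
\]
A map $y$ of admissible type gives in the same way an isomorphism $\Delta_c(y)$ in the opposite direction. Using the generators $\prod_c\Delta_c(x)^c$ and $\prod_c\Delta_c(y)^{-c}$, we regard $\mco_{Z_w}$ as a module with twist $\beta-\alpha$, and $\mco_{Z'_w}$, $\mco_{\check Z_w}$ as modules with twist $-\alpha$.

\begin{defn}
Let $w$ be admissible and $\epsilon\in\{+,\dag,\ic\}$. Denote by $i$ and $i'$ the embeddings of $Z_w$ and $Z'_w$, and put $R_{w,\epsilon}=i_\epsilon\mco_{Z_w}$ and $R'_{w,\epsilon}=i'_\epsilon\mco_{Z'_w}$. The \emph{Radon transform} and the \emph{affine Radon transform} of $M\in D^b_{qc}(\mcd_X^\alpha)$ are
\[
\mcr_{w,\epsilon}(M)=M\diamond R_{w,\epsilon}\in D^b_{qc}(\mcd^\beta_Y),\qquad
\mcr'_{w,\epsilon}(M)=M\diamond R'_{w,\epsilon}\in D^b_{qc}(\mcd_{\hat W}).
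\]
\end{defn}

By the projection formula, $\mcr_{w,+}$ is the inverse image to $Z_w$ followed by the direct image to $Y$.

\begin{rem}
Up to tensoring with line bundles on $X$ and $Y$, this covers all pairs of twists whose difference on $Z_w$ is the class of a line bundle. To see this, present $X$ with $S_m=V$, and put $\beta_{l+1}=0$ and $w_{i,l+1}=a_i-\sum_{j\le l}w_{ij}$. The condition says that $\beta_j-\alpha_i$ is constant modulo $\mbz$ on the pairs with $w_{ij}>0$. Since $\det V$ is trivial, the constant can be absorbed into $\alpha$.
\end{rem}

\subsection{Fourier-Laplace transform}

For a vector bundle $E$ with dual $\hat E$, the fibrewise Fourier-Laplace transform is $\FL(P)=\pi_{2+}(\pi_1^+P\otimes e^{-\langle\ ,\ \rangle})$, where $\pi_1,\pi_2$ are the projections of the fibre product of $E$ and $\hat E$. We allow twists coming from the base. Let $a$ denote multiplication by $-1$. The following facts are standard, cf.\ \cite{KL,Br}.

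\begin{itemize}
\item[(F1)] $\FL$ is an exact equivalence and $\FL\circ\FL\simeq a^+$. On coherent complexes, $\mbd\,\FL\simeq\FL\,a^+\mbd$.
\item[(F2)] $\FL$ commutes with exterior products, with tensoring by complexes on the base, and with $h^+$ and $h_+$ for a change of base $h$. By (F1) it also commutes with $h_\dag$ on holonomic complexes.
\item[(F3)] If $u$ is a linear map of bundles with transpose ${}^tu$, then $\FL\,u_+\simeq({}^tu)^+\FL$ and $\FL\,u^+\simeq({}^tu)_+\FL$.
\item[(F4)] Let $P$ be a coherent module on a vector space $E$ on which the Euler field acts locally finitely. Then $P$ and $\FL(P)$ have the same characteristic variety in $T^*E=E\times\hat E=T^*\hat E$ \cite[Theorem 3.2]{HK}.
\end{itemize}

In particular, (F2) gives for a kernel $K$ on $X\times W$
\begin{equation}\label{eq:formal}
\FL(M\diamond K)\simeq M\diamond\FL(K).
\end{equation}

For mixed Hodge modules \cite{Sa} we put $f_+=f_*$, $f_\dag=f_!$ and $f^+=f^![-d](-d)$, where $d$ is the relative dimension. We read $\mco_Z$ as $\mbq^H_Z[\dim Z]$, and $P\otimes P'$ as $\delta^+(P\boxtimes P')$ with $\delta$ the diagonal.

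Let $n=\dim W$. For monodromic complexes on $\Omega\times W$, Chen and Dirks define $\FL^H=\sigma^*\phi_g\,q^![-n]$. Here $q:\Omega\times W\times\hat W\to\Omega\times W$ is the projection, $\phi_g$ denotes vanishing cycles along the pairing, and $\sigma$ is the embedding of $\Omega\times0\times\hat W$. By \cite[Theorem 1.4]{CD} and \cite[\S3]{Di}, this functor is exact and lifts $\FL$ on monodromic modules, up to the antipode $a$. All our kernels are invariant under $a$. If the Euler field has integral eigenvalues on $P$, the same theorem gives the weight filtration:
\begin{equation}\label{eq:weights}
\mathsf W_i\,\FL^H(P)=\FL^H(\mathsf W_{i+n}P).
\end{equation}

\section{The comparison theorem}

We recall the known case, state the results, and then give the proofs.

\subsection{The case of projective space}

Let $m=l=p=1$, so that $X=\mbp(V)$ and $Y$ is a Grassmannian. Let $\mbv\subset X\times W$ be the total space of $\mco(-1)^{\oplus k}$, and $\mbv^\circ$ the complement of its zero section. Reichelt's functors $\ext^k_u$, for $u=1,\delta,1/t,Y$, have the following kernels: the direct images of $\mco_\mbv$ and of the structure sheaf of the zero section, and the $+$ and $\dag$ extensions of $\mco_{\mbv^\circ}$. The main theorem of \cite{Re} identifies $r^+\FL\,\ext^k_u(M)$, up to shift, with the inverse image under $\hat\pi$ of
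\[
\mcr_{0,+}(M),\qquad\mcr_{1,\ic}(M),\qquad\mcr_{1,\dag}(M),\qquad\mcr_{1,+}(M),
\]
respectively. There $M$ is untwisted, and coherent in the last two cases. The version for mixed Hodge modules is in \cite{Di}. We will not use these results.

\subsection{Statement of results}\label{sec:results}

Let $w$ be admissible. Let $\Omega_w$ be the variety of triples $(S_\bullet,\kappa,F_\bullet)$, where $S_\bullet\in X$, $\kappa\subset S$ is a subspace, and $0=F_0\subseteq\dots\subseteq F_m\subseteq B$ is a flag, such that
\[
\dim(F_i+B^j)/B^j=\sum_{i'\le i,\,j'\le j}w_{i'j'},\qquad\dim(S_i+\kappa)/\kappa=\dim F_i .
\]
It is a bundle over $X$ whose fibre is a product of two orbits of parabolic groups. Hence it is smooth and irreducible. Define $T_w\subset\Omega_w\times W$ by the conditions
\[
y(B)\subset S,\qquad y\text{ induces an isomorphism }F_i\xrightarrow{\ \sim\ }(S_i+\kappa)/\kappa\ \text{ for all }i.
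\]
Inverting the isomorphism for $i=m$ gives a map $x:S\to S/\kappa\to F_m\subset B$ of type $w$. Thus $\prod\Delta_c(x)^c$ makes $\mco_{T_w}$ a module with twist $-\alpha$. Consider the natural maps
\[
T_w\xrightarrow{\ J\ }\Omega_w\times W\xrightarrow{\ h\ }X\times W\xleftarrow{\ \check\imath\ }\check Z_w .
\]

\begin{defn}
The \emph{extension functors} $D^b_{qc}(\mcd^\alpha_X)\to D^b_{qc}(\mcd_W)$ are $\ext_{w,\epsilon}(M)=M\diamond K_{w,\epsilon}$, where
\[
K_{w,\dag}=h_+J_\dag\mco_{T_w},\qquad K_{w,+}=h_\dag J_+\mco_{T_w},\qquad K_{w,\ic}=\check\imath_{\ic}\mco_{\check Z_w}.
\]
The \emph{dual type} $w^\vee$ is defined by descending induction on $i+j$. If $\alpha_i=\beta_j=0$, put
\begin{equation}\label{eq:rule}
w^\vee_{ij}=\min\Big(a_i-\sum_{j'\le j}w_{ij'}-\sum_{j'>j}w^\vee_{ij'},\ \ b_j-\sum_{i'\le i}w_{i'j}-\sum_{i'>i}w^\vee_{i'j}\Big).
\end{equation}
Otherwise put $w^\vee_{ij}=w_{ij}$.
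\end{defn}

We show in Lemma \ref{lem:rule} that $w\mapsto w^\vee$ permutes the admissible types.

\begin{prop}\label{prop:affine}
For admissible $w$ and $M\in D^b_{qc}(\mcd_X^\alpha)$ there are natural isomorphisms on $\hat W$
\[
\FL\,\ext_{w,\dag}(M)\simeq\mcr'_{w,+}(M),\quad
\FL\,\ext_{w,+}(M)\simeq\mcr'_{w,\dag}(M),\quad
\FL\,\ext_{w^\vee,\ic}(M)\simeq\mcr'_{w,\ic}(M).
\]
\end{prop}

\begin{thm}\label{thm:main}
Let $X$ and $Y$ be any two partial flag varieties of $V$, and let $w$ be admissible. For $M\in D^b_{qc}(\mcd_X^\alpha)$ there are natural isomorphisms in $D^b_{qc}(\mcd_\mbs)$
\begin{align*}
r^+\FL\,\ext_{w,\dag}(M)&\simeq\hat\pi^+\mcr_{w,+}(M),\\
r^+\FL\,\ext_{w,+}(M)&\simeq\hat\pi^+\mcr_{w,\dag}(M),\\
r^+\FL\,\ext_{w^\vee,\ic}(M)&\simeq\hat\pi^+\mcr_{w,\ic}(M).
\end{align*}
\end{thm}

\begin{rem}
For two Grassmannians ($m=l=1$) the type is a number, and $Z_w$ is given by $\dim(S\cap U^1)=p-w$. The map $h$ is then proper, and $w^\vee=\min(p,k)-w$ for zero twist. If moreover $p=1$, then $T_0=\mbv$, the variety $\check Z_0$ is the zero section, and $T_1\to\mbv^\circ$ is a bundle of affine spaces of dimension $k-1$. Hence
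\[
\ext_{0,\dag}\simeq\ext^k_1,\quad\ext_{0,\ic}\simeq\ext^k_\delta,\quad\ext_{1,+}\simeq\ext^k_{1/t}[k-1],\quad\ext_{1,\dag}\simeq\ext^k_Y[1-k].
\]
This recovers Reichelt's theorem. The two shifts are not displayed in \cite{Re}; they agree with \cite{Di}.
\end{rem}

Next let $G$ be a simply connected semisimple group, $X$ and $Y$ two of its flag varieties, and $i:Z\to X\times Y$ the embedding of an orbit. Choose $(x_0,y_0)\in Z$, and let $P,Q$ be the stabilizers of $x_0,y_0$. The group $P'=(P\cap Q)R_u(P)$ is parabolic and has a Levi subgroup $L$ in common with the connected group $P\cap Q$ \cite[\S4]{BT}. Put $\Omega=G/P'$. Then $Z\to X$ factors through $\Omega$, and $\Pic Z=\Pic\Omega$ is the character group of $L$. The fibres $C_\omega\subset Y$ of $Z\to\Omega$ are translates of the affine space $C=R_u(P')y_0$.

Let $\mcl_1,\dots,\mcl_s$ be the basis of $\Pic Y$ given by fundamental weights. In this setting we put $V_i=H^0(Y,\mcl_i)$ and $W=\bigoplus V_i$. The fibre of $\mcl_i^{-1}$ at $y$ is a line $\ell_i(y)\subset\hat V_i$, and these lines embed $Y$ in $\prod\mbp(\hat V_i)$. Let $\hat\pi:\mbs\to Y$ be the multicone, with fibres $\prod(\ell_i(y)\setminus0)$, and let $r:\mbs\to\hat W$ be its locally closed embedding. Define
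\[
T=\{(\omega,v_1,\dots,v_s)\in\Omega\times W\mid\text{no }v_i\text{ has a zero on }C_\omega\},
\]
and let $f:T\to X\times W$ be the natural map.

Let $\alpha\in\Pic X\otimes\mbc$ and $\beta=\sum\beta_i\mcl_i$ be twists such that $(\beta-\alpha)|_Z$ is the class of a line bundle $\mcn\in\Pic\Omega$. The bundles $\mcl_i|_Z$ descend to $\Omega$, and the $v_i$ trivialize them over $T$. Thus $\mcn_T=\mcn\cdot\prod v_i^{-\beta_i}$ is a module on $T$ with twist $-\alpha$. For $\epsilon\in\{+,\dag\}$ set
\[
\mcr_{Z,\epsilon}(M)=M\diamond i_\epsilon(\mcn|_Z),\qquad\ext_{Z,\epsilon}(M)=M\diamond f_\epsilon\mcn_T.
\]
Finally let $e=\sum_i\dim\{v\in V_i\mid v|_C=0\}-\dim Y+\dim C$.

\begin{thm}\label{thm:G}
For every $G$, every orbit $Z$ and all twists as above, there are natural isomorphisms
\begin{align*}
r^+\FL\,\ext_{Z,\dag}(M)&\simeq\hat\pi^+\mcr_{Z,+}(M)[e]&&\text{for }M\in D^b_{qc}(\mcd_X^\alpha),\\
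r^\dag\,\FL\,\ext_{Z,+}(M)&\simeq\hat\pi^+\mcr_{Z,\dag}(M)[-e]&&\text{for }M\in D^b_{coh}(\mcd_X^\alpha).
\end{align*}
\end{thm}

The coherence needed to define $r^\dag$ in the second line is part of the assertion. In general one cannot arrange for $r$ to be open.

\begin{prop}\label{prop:G2}
Let $G$ be of type $G_2$ and $Q\neq G$ a parabolic subgroup. No nonempty invariant open subset of a representation of $G$ admits an equivariant morphism to $G/Q$.
\end{prop}

For zero twist, all the functors above are defined on mixed Hodge modules.

\begin{thm}\label{thm:hodge}
Let all twists be zero, $n=\dim W$ and $M\in D^b\mathrm{MHM}(X)$. For every type $w$ there are natural isomorphisms in $D^b\mathrm{MHM}(\hat W)$
\begin{align*}
\FL^H\ext_{w,\dag}(M)&\simeq\mcr'_{w,+}(M)\big(n-pk+\tfrac12|w|(|w|+1)\big),\\
\FL^H\ext_{w,+}(M)&\simeq\mcr'_{w,\dag}(M)\big(n-pk+\tfrac12|w|(|w|-1)\big),\\
\FL^H\ext_{w^\vee,\ic}(M)&\simeq\mcr'_{w,\ic}(M)\big(\tfrac12(n+\dim Z'_w-\dim\check Z_{w^\vee})\big).
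\end{align*}
Theorem \ref{thm:main} holds for mixed Hodge modules with the same Tate twists. The first isomorphism of Theorem \ref{thm:G} holds with the Tate twist $(n-\dim Y+\dim C)$ on the right.
\end{thm}

\subsection{Proof for the standard kernels}

A \emph{linear datum} for a vector space $W$ consists of a smooth irreducible variety $\Omega$, subbundles $N\subset N'\subset\Omega\times\hat W$, an isomorphism
\[
N'/N\simeq\bigoplus_i\Hom(E_i,E'_i),
\]
where $E_i,E_i'$ are vector bundles of the same rank $d_i$, and complex numbers $c_i$. The annihilators in $\Omega\times W$ satisfy $N^\perp/N'^\perp\simeq\bigoplus\Hom(E'_i,E_i)$.

Let $N^\circ\subset N'$, resp.\ $T\subset N^\perp$, be the open set where all components $x_i\in\Hom(E_i,E_i')$, resp.\ $y_i\in\Hom(E_i',E_i)$, are invertible. Write $I:N^\circ\to\Omega\times\hat W$ and $J:T\to\Omega\times W$ for the embeddings, which are affine. The generators $\prod\det(x_i)^{c_i}$ and $\prod\det(y_i)^{-c_i}$ make $\mco_{N^\circ}$ and $\mco_T$ modules with twist $\sum c_i(\det E'_i-\det E_i)$.

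\begin{prop}\label{prop:key}
We have $\FL(J_\dag\mco_T)\simeq I_+\mco_{N^\circ}$ and $\FL(J_+\mco_T)\simeq I_\dag\mco_{N^\circ}$.
\end{prop}

\begin{proof}
\emph{Step 1.} The modules $J_\epsilon\mco_T$ are obtained from the corresponding modules on $N^\perp/N'^\perp$ by inverse image to $N^\perp$, followed by direct image to $\Omega\times W$. By (F3), $\FL$ turns this operation into the direct image along $N'/N\to(\Omega\times\hat W)/N$, followed by the inverse image to $\Omega\times\hat W$. By smooth base change, the latter is the inverse image to $N'$ followed by the direct image to $\Omega\times\hat W$. So it suffices to prove the assertion on the dual bundles $\bigoplus\Hom(E'_i,E_i)$ and $\bigoplus\Hom(E_i,E'_i)$.

The $+$ and $\dag$ extensions of a rank one connection have only scalar endomorphisms. By Lemma \ref{lem:glue} we may therefore assume that the $E_i$ and $E'_i$ are trivial. Both sides are then exterior products. It remains to treat each summand $\Hom(E,E')$, with $\dim E=\dim E'=d$ and exponent $c$, over a point.

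\emph{Step 2.} Let $d=1$. The module $\mcd/\mcd(t\partial_t-\mu)$ is the $+$ extension of $\mco\, t^\mu$ if $\mu\notin\mbz_{\ge0}$, and the $\dag$ extension if $\mu\notin\mbz_{<0}$. Its transform is the module with parameter $-1-\mu$. This proves the case $d=1$. By Step 1, the proposition holds for every linear datum in which all $d_i=1$.

\emph{Step 3.} For general $d$, fix a complete flag $A_\bullet$ in $E$, and let $\Omega$ be the variety of complete flags $F_\bullet$ in $E'$. In $\Omega\times\Hom(E,E')$ consider
\[
N'=\{x(A_i)\subset F_i\text{ for all }i\},\qquad N=\{x(A_i)\subset F_{i-1}\text{ for all }i\}.
\]
With all $c_i=c$, this is a linear datum in which all $d_i=1$. Its twist $c(\det E'-\det E)$ is trivial, and $N^\perp=\{y(F_i)\subset A_i\text{ for all }i\}$. Forgetting $F_\bullet$ identifies $N^\circ$ and $T$ with the sets of invertible $x$ and $y$. The generators become $\det(x)^c$ and $\det(y)^{-c}$. Apply the result of Step 2 and take the direct image along $\Omega\to\mathrm{pt}$. Since $\Omega$ is projective, the $+$ and $\dag$ direct images agree, and (F2) gives the assertion.
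\end{proof}

\begin{rem}
Take $\Omega=\mbp(V)$, $N'=\Omega\times\hat W$, $N=Z'_0$, and $E_i=S$, $E_i'=\mco$ for $1\le i\le k$. Then \eqref{eq:formal} gives the comparison of \cite{Re} for complements of hyperplane arrangements, now with arbitrary exponents $c_i$ along the hyperplanes.
\end{rem}

We return to the flag varieties of $V$.

\begin{lem}\label{lem:standard}
For admissible $w$ we have $\FL(K_{w,\dag})\simeq R'_{w,+}$ and $\FL(K_{w,+})\simeq R'_{w,\dag}$. The same holds if $X$ is replaced by one of its points.
\end{lem}

\begin{proof}
Define subbundles of $\Omega_w\times\hat W$ by
\[
N'=\{\lambda(\kappa)=0,\ \lambda(S_i)\subset F_i\text{ for all }i\},\qquad
N=\{\lambda(\kappa)=0,\ \lambda(S_i)\subset F_{i-1}\text{ for all }i\}.
\]
They form a linear datum with
\[
E_i=(S_i+\kappa)/(S_{i-1}+\kappa),\qquad E'_i=F_i/F_{i-1},\qquad c_i=\alpha_i.
\]
Since $N=\Hom(V/S,B)+\sum_i\Hom(V/(S_i+\kappa),F_i)$, we have
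\[
N^\perp=\{y(B)\subset S,\ y(F_i)\subset S_i+\kappa\text{ for all }i\}.
\]
Hence $T=T_w$. A point lies in $N^\circ$ exactly when $\kappa=\ker(\lambda|_S)$ and $F_i=\lambda(S_i)$ for all $i$. So the projection $\hat h:\Omega_w\times\hat W\to X\times\hat W$ maps $N^\circ$ isomorphically onto $Z'_w$.

For $c\ne0$, admissibility gives $E_i=S_i/S_{i-1}$ whenever $\alpha_i=c$. Refining the flags $F_\bullet$ and $B^\bullet$ by each other, it also gives
\[
\bigotimes_{\alpha_i=c}\det E'_i\simeq\bigotimes_{\beta_j=c}\det(B^{j-1}/B^j).
\]
These identifications turn the twist of the datum into $-\alpha$, and $\prod_{\alpha_i=c}\det x_i$ into $\Delta_c$. So the module structures on $\mco_{N^\circ}$ and $\mco_T$ are those defined on $\mco_{Z'_w}$ and $\mco_{T_w}$. By (F2) and Proposition \ref{prop:key},
\[
\FL(h_+J_\dag\mco_T)\simeq\hat h_+I_+\mco_{N^\circ}=R'_{w,+},\qquad
\FL(h_\dag J_+\mco_T)\simeq\hat h_\dag I_\dag\mco_{N^\circ}=R'_{w,\dag}.
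\]
The argument is unchanged if $S_\bullet$ is fixed.
\end{proof}

\subsection{Proof for the minimal extensions}

Fix a flag $S_\bullet$, and bases as in Section \ref{sec:radon}. Let $\Gamma\subset GL(S)\times GL(B)$ be the stabilizer of the two flags. It acts on the dual spaces $H=\Hom(S,B)$ and $\check H=\Hom(B,S)$. Denote the orbits of type $w$ by $O_w\subset H$ and $\check O_w\subset\check H$. For admissible $w$, let $P_w$ and $\check P_w$ be the minimal extensions of the connections $\mco\cdot\prod\Delta_c(x)^c$ on $O_w$ and $\mco\cdot\prod\Delta_c(y)^{-c}$ on $\check O_w$.

\begin{lem}\label{lem:rule}
The map $w\mapsto w^\vee$ permutes the admissible types. If all $\alpha_i$ and $\beta_j$ vanish, then some $y\in\check O_{w^\vee}$ is conormal to $O_w$ at some point $x$.
\end{lem}

\begin{proof}
An admissible type is a direct sum $w'\oplus w''$. Here $w'$ is an arbitrary type on the rows and columns with parameter zero, and $w''$ is an admissible type on the remaining ones. Since $w^\vee=(w')^\vee\oplus w''$, we may assume that all parameters vanish.

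For integer matrices $w,v$ put
\[
\mu_{ij}=a_i-\sum_{j'\le j}w_{ij'}-\sum_{j'\ge j}v_{ij'},\qquad
\nu_{ij}=b_j-\sum_{i'\le i}w_{i'j}-\sum_{i'\ge i}v_{i'j}.
\]
Then $v=w^\vee$ is equivalent to $\min(\mu_{ij},\nu_{ij})=0$ for all $i,j$. Assume this. The first entry of the minimum in \eqref{eq:rule} equals $\mu_{i,j+1}+w_{i,j+1}$ if $j<l$, and $a_i-\sum_{j'}w_{ij'}$ if $j=l$. It is thus nonnegative, and likewise so is the second entry. Hence $v_{ij}\ge0$. The inequalities $\mu_{i1}\ge0$ and $\nu_{1j}\ge0$ now show that $v$ is a type. The equations $\min(\mu_{ij},\nu_{ij})=0$ also determine $w$ from $v$, by ascending induction on $i+j$. So $w\mapsto w^\vee$ is injective, hence bijective.

Order each block of the two bases. Choose a matching $x$ of type $w$ as follows. In block $i$ of $S$, the first $w_{i1}$ vectors are matched with block $1$ of $B$, the next $w_{i2}$ with block $2$, and so on. In block $j$ of $B$, the first $w_{1j}$ vectors are matched with block $1$ of $S$, and so on. Choose a matching $y$ of type $v$ starting from the other end. That is, the last $v_{il}$ vectors of block $i$ of $S$ are matched with block $l$ of $B$, the preceding $v_{i,l-1}$ with block $l-1$, and so on, and similarly in the blocks of $B$.

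Suppose that $y$ sends a basis vector $z$ in block $j$ to a basis vector $z'$ in block $i$. Since $\mu_{ij}\ge0$, the map $x$ does not match $z'$ with a block $\le j$. Since $\nu_{ij}\ge0$, it does not match $z$ with a block $\le i$. Therefore $xy(B^{j-1})\subset B^j$ and $yx(S_i)\subset S_{i-1}$ for all $i,j$. For $(\eta,\xi)\in\mathrm{Lie}\,\Gamma$ it follows that
\[
\tr\big((\xi x-x\eta)y\big)=\tr(\xi xy)-\tr(\eta yx)=0.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:simple}
For admissible $w$ we have $\FL(P_w)\simeq\check P_{w^\vee}$ and $\FL(\check P_{w^\vee})\simeq P_w$.
\end{prop}

\begin{proof}
The modules are invariant under $a$, so the two assertions are equivalent by (F1). Consider the character
\[
\chi(\eta,\xi)=\sum\beta_j\tr(\xi\,|\,B^{j-1}/B^j)-\sum\alpha_i\tr(\eta\,|\,S_i/S_{i-1})
\]
of $\mathrm{Lie}\,\Gamma$. Call a module $\chi$-equivariant if the action of $\mathrm{Lie}\,\Gamma$ by vector fields, shifted by $\chi$, integrates to $\Gamma$. The sign is chosen so that the generators of the connections above are invariant.

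Stabilizers in $\Gamma$ are connected, being open in vector spaces. Hence the simple $\chi$-equivariant modules correspond, by minimal extension, to the orbits on whose stabilizer $\chi$ integrates to a character (cf.\ \cite{Ka} and \cite[\S11.6]{HTT}). The stabilizer of a matching contains the one-parameter groups that scale a matched pair or an unmatched basis vector. On these $\chi$ takes the values $\beta_j-\alpha_i$, $-\alpha_i$ or $\beta_j$, which are integers only if they vanish. So the simple $\chi$-equivariant modules are exactly the $P_w$, resp.\ $\check P_w$, with $w$ admissible.

The transform $\FL$ changes the action of $\mathrm{Lie}\,\Gamma$ only by its trace on $H$, which is an integral character. Thus $\FL(P_w)\simeq\check P_{\sigma(w)}$ for a permutation $\sigma$ of the admissible types. As in \cite{EM}, summing the dimensions of the orbits over $w$ shows:
\begin{itemize}
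\item[$(*)$] if $\sigma_1,\sigma_2$ are permutations of the admissible types and $\check O_{\sigma_1(w)}$ lies in the closure of $\check O_{\sigma_2(w)}$ for all $w$, then $\sigma_1=\sigma_2$.
\end{itemize}

\emph{Case 1: all parameters vanish.} The point $(x,y)$ of Lemma \ref{lem:rule} lies in the characteristic variety of $P_w$. By (F4), $y\in\Supp\FL(P_w)$. So $\check O_{w^\vee}$ lies in the closure of $\check O_{\sigma(w)}$, and $(*)$ gives $\sigma(w)=w^\vee$.

\emph{Case 2: no parameter vanishes.} Maps of admissible type are then invertible, and inversion maps $O_w$ onto $\check O_w$. Apply Lemma \ref{lem:standard} with $V=S$ and the flag fixed. We have $P_w\subset\mathcal H^0R'_{w,+}$ and $h(T_w)=\check O_w$. So $\FL(P_w)$ is supported in the closure of $\check O_w$, and $(*)$ gives $\sigma(w)=w=w^\vee$.

\emph{Case 3: arbitrary parameters.} Write $w=w'\oplus w''$ as in the proof of Lemma \ref{lem:rule}. Let $\gamma(t)\in\Gamma$ act by $1$ on the blocks with parameter zero and by $t$ on the others. Decompose $H=H^-\oplus H^0\oplus H^+$ according to the weights of $\gamma$. Let $\iota:H^0\oplus H^+\to H$ be the inclusion and $q:H^0\oplus H^+\to H^0$ the projection, so that $q(x)=\lim_{t\to0}\gamma(t)x$. Put $\Phi=q_+\iota^+$, and define $\check\Phi$ on $\check H$ in the same way. The annihilator of $H^+$ is $\check H^0\oplus\check H^+$. Hence (F3) and smooth base change give
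\[
\FL\circ\Phi\simeq\check\Phi\circ\FL .
\]

The space $H^0$ consists of the direct sums $x'\oplus x''$, and $O^0:=O_w\cap H^0$ equals $O_{w'}\times O_{w''}$. Let $H^0_1\subset H^0$ be the complement of the boundary of $O_w$. This boundary is closed and $\gamma$-stable. Therefore $q^{-1}(H^0_1)$ meets the closure of $O_w$ exactly in
\[
O^+=\{x\in O_w\mid\lim_{t\to0}\gamma(t)x\text{ exists and lies in }O^0\}.
\]
By the theorem of Bia\l ynicki-Birula \cite[Theorem 4.1]{Bi}, $q:O^+\to O^0$ is a locally trivial bundle of affine spaces. The functions $\Delta_c$ are $\gamma$-invariant, so on $O^+$ they are pulled back from $O^0$. By base change, $\Phi(P_w)|_{H^0_1}$ is therefore a shift of the direct image of the connection $\mco_{O^0}\cdot\prod\Delta_c^c$. It follows that $P_{w'}\boxtimes P_{w''}$ is a composition factor of a cohomology module of $\Phi(P_w)$.

By Cases 1 and 2, $\check P_{(w')^\vee}\boxtimes\check P_{w''}$ is then a composition factor of a cohomology module of $\check\Phi(\check P_{\sigma(w)})$. Its support contains a point of type $w^\vee$. On the other hand, $\Supp\check\Phi(\check P_{\sigma(w)})\subset\Supp\check P_{\sigma(w)}$, because the latter set is closed and $\gamma$-stable. So $\check O_{w^\vee}$ lies in the closure of $\check O_{\sigma(w)}$, and $(*)$ finishes the proof.
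\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:affine}]
The first two isomorphisms follow from \eqref{eq:formal} and Lemma \ref{lem:standard}.

For the third, let $S_\bullet$ vary. Let $\mathcal P_w$ and $\check{\mathcal P}_w$ be the twisted minimal extensions from the loci of type $w$ in the bundles $\Hom(S,B)$ and $\Hom(B,S)$ over $X$. Over an open set on which $S_\bullet$ is trivial, they are $\mco\boxtimes P_w$ and $\mco\boxtimes\check P_w$. So Proposition \ref{prop:simple} and Lemma \ref{lem:glue} give $\FL(\check{\mathcal P}_{w^\vee})\simeq\mathcal P_w$. The restriction map $u:X\times\hat W\to\Hom(S,B)$ is surjective, and its transpose is the inclusion of $\Hom(B,S)$ in $X\times W$. By (F3),
\[
\FL(K_{w^\vee,\ic})=\FL\big(({}^tu)_+\check{\mathcal P}_{w^\vee}\big)\simeq u^+\mathcal P_w=R'_{w,\ic}.
\]
Now apply \eqref{eq:formal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
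We have $Z'_w\cap(X\times\mbs)=(\mathrm{id}\times\hat\pi)^{-1}Z_w$, compatibly with the $\Delta_c$. The three kinds of extension commute with smooth inverse images, so
\[
(\mathrm{id}\times r)^+R'_{w,\epsilon}\simeq(\mathrm{id}\times\hat\pi)^+R_{w,\epsilon}.
\]
Base change gives $r^+\mcr'_{w,\epsilon}\simeq\hat\pi^+\mcr_{w,\epsilon}$. Combine this with Proposition \ref{prop:affine}.
\end{proof}

\subsection{Proof for semisimple groups}

We need the cells $C_\omega$ to be cut out by linear conditions. Only an elementary set-theoretic statement is required; for the scheme-theoretic statement about Schubert varieties see \cite{Ra}.

\begin{proof}[Proof of Theorem \ref{thm:G}]
Choose a cocharacter $\gamma$ with centralizer $L$ and with positive weights on $R_u(P')$. Choose $0\ne\lambda_i\in\ell_i(y_0)$. Since $L\subset Q$, this is an eigenvector of $L$. Let $N_i\subset\hat V_i$ be spanned by the vectors $u\lambda_i-\lambda_i$ with $u\in R_u(P')$. All weights of $\gamma$ on $N_i$ exceed the weight of $\lambda_i$. Put $N'_i=\mbc\lambda_i\oplus N_i$. Both spaces are $P'$-stable, so they define subbundles
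\[
N=G\times^{P'}\textstyle\bigoplus N_i\ \subset\ N'=G\times^{P'}\bigoplus N'_i\ \subset\ \Omega\times\hat W.
\]
We obtain a linear datum with $E_i=\mco$, $E'_i=G\times^{P'}(N'_i/N_i)$ and $c_i=\beta_i$.

The orbit $R_u(P')\lambda_i$ is an affine space and maps onto $C$. So a section $v\in V_i$ has no zero on $C$ if and only if it is a nonzero constant on this orbit. This means that $v$ vanishes on $N_i$ but not on $N_i'$. Thus the variety $T$ of the datum is the one defined in Section \ref{sec:results}. Also, $N_i'^\perp$ is the space of sections vanishing on $C$. Hence $e$ is the codimension of $N'$ in $\Omega\times\hat W$ minus the codimension of $Z$ in $\Omega\times Y$.

We claim that
\[
C=\{y\in Y\mid\ell_i(y)\subset N'_i\text{ and }\ell_i(y)\not\subset N_i\text{ for all }i\}.
\]
The inclusion $\subset$ is clear. If $y$ belongs to the right side, then $\gamma(t)\ell_i(y)\to\ell_i(y_0)$ for all $i$ as $t\to0$, and so $\gamma(t)y\to y_0$. By the Bruhat decomposition, $y=uy_1$ with $u\in R_u(P')$ and $y_1$ fixed by $\gamma$. Then $\gamma(t)y\to y_1$. Hence $y_1=y_0$ and $y\in C$.

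By the claim, $N^\circ\cap(\Omega\times\mbs)$ is, as a set, the preimage of $Z\subset\Omega\times Y$. On $Z$ the projection $\ell_i\to E'_i$ identifies $\mcl_i^{-1}$ with $E_i'$. It carries the tautological section of $\mcl_i^{-1}$ on $\mbs$ to the section $x_i$ of the datum. So $\mcn\otimes\mco_T=\mcn_T$, and $\mcn\otimes\mco_{N^\circ}$ restricts to the pullback of $\mcn|_Z$ as a twisted module.

Let $\hat h:\Omega\times\hat W\to X\times\hat W$ be the projection. Since $\Omega\to X$ is proper, Proposition \ref{prop:key} and (F2) give
\[
\FL(f_\dag\mcn_T)\simeq\hat h_+I_+(\mcn\otimes\mco_{N^\circ}).
\]
Base change for $\hat h$ and for $I$ now yields
\begin{equation}\label{eq:Gkernel}
(\mathrm{id}\times r)^+\FL(f_\dag\mcn_T)\simeq(\mathrm{id}\times\hat\pi)^+i_+(\mcn|_Z)[e].
\end{equation}
Together with \eqref{eq:formal}, this proves the first isomorphism.

Let $M$ be coherent. Apply the first isomorphism to $\mbd M$, with twists $-\alpha,-\beta$. The kernel $f_+\mcn_T$ is invariant under $a$. By Lemma \ref{lem:finite} and (F1) we therefore get
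\[
r^+\mbd\,\FL\,\ext_{Z,+}(M)\simeq\hat\pi^+\mbd\,\mcr_{Z,\dag}(M)[e].
\]
The right side is coherent, and $\hat\pi^+$ commutes with $\mbd$. Dualizing gives the second isomorphism.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:G2}]
We use the standard twisting argument for versal actions, cf.\ \cite{DR}. Over $F=\mbc(t_1,t_2,t_3)$, the octonion algebra with parameters $t_1,t_2,t_3$ has anisotropic norm form. It defines a $G$-torsor over $F$, and the corresponding twist of $G$ is the automorphism group of the algebra. This group preserves the norm form. So it is anisotropic and has no proper parabolic $F$-subgroup. In other words, the twist of $G/Q$ has no $F$-point.

By Hilbert's Theorem 90, the twist of a representation is an $F$-vector space, and every nonempty open subset of it has an $F$-point. Twisting an equivariant morphism as in the statement would give a contradiction.
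\end{proof}

\subsection{Proof for mixed Hodge modules}

\begin{lem}\label{lem:hodge}
On monodromic complexes, $\FL^H$ commutes with $h_+$ and $h_\dag$ for every morphism $h$ of smooth base varieties. For monodromic $K$ on $X\times W$ there is a natural isomorphism $\FL^H(M\diamond K)\simeq M\diamond\FL^H(K)$.
\end{lem}

\begin{proof}
Operations on the base preserve monodromic complexes. Vanishing cycles commute with proper direct images, with restriction to open sets and with $M\boxtimes(-)$. Hence so does $\FL^H$; cf.\ \cite[\S3]{Di}.

Let $j$ be an open embedding of bases, with closed complement $i$. We claim that
\[
i^!\,\FL^H(j_+P)=0,\qquad i^*\,\FL^H(j_\dag P)=0
\]
for monodromic $P$. The claim is local on the base. By Mayer--Vietoris and truncation, we may replace $j$ by the embedding of the complement of a hypersurface containing the image of $i$, and $P$ by a single module. Then $j_+P$ and $j_\dag P$ are single monodromic modules. The vanishing can be checked on the underlying $\mcd$-modules, where it follows from (F2).

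By the claim, the adjunction morphisms $\FL^Hj_+\to j_+\FL^H$ and $j_\dag\FL^H\to\FL^Hj_\dag$ are isomorphisms. Factoring $h$ as an open embedding into a smooth variety followed by a proper map proves the first assertion.

Next let $i$ be the diagonal of $X$. Applying $i^!\FL^H$ to the triangle $i_*i^!P\to P\to j_*j^*P$ gives $\FL^Hi^!\simeq i^!\FL^H$. The complex $M\diamond K$ is the direct image of $i^+(M\boxtimes K)$ along $X\to\mathrm{pt}$, so the second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hodge}]
A rational variation of Hodge structure of rank one with trivial monodromy on a connected base is $\mbq(t)$ for some $t$. Suppose that the $\mcd$-module underlying a mixed Hodge module is the $+$, $\dag$ or minimal extension of $\mco$ from a smooth irreducible subvariety. Then the Hodge module is the same extension of some $\mco(t)$, because the conditions characterizing these extensions can be tested on $\mcd$-modules.

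In particular $\FL^H(K_{w^\vee,\ic})\simeq R'_{w,\ic}(t)$ for some $t$. Comparing weights by \eqref{eq:weights} gives $\dim\check Z_{w^\vee}-n=\dim Z'_w-2t$. With Lemma \ref{lem:hodge}, this proves the third formula.

Likewise, for a linear datum with all $c_i=0$, Proposition \ref{prop:key} gives
\[
\FL^H(J_\dag\mco_T)\simeq I_+\mco_{N^\circ}(t_+),\qquad\FL^H(J_+\mco_T)\simeq I_\dag\mco_{N^\circ}(t_-)
\]
for some integers $t_\pm$. We find them by comparing highest weights.

Let $j$ be the embedding of $GL_d$ in the space of matrices. The $\mcd$-module $j_+\mco$ is the transform of $j_\dag\mco$, whose only simple quotient is $\mco$. So the highest weight quotient of $j_+\mco$ is supported at the origin. It is therefore the stalk $H^{d^2}(GL_d)=\mbq(-d(d+1)/2)$, of weight $d^2+d$. Consequently the highest weights of $J_\dag\mco_T$ and $J_+\mco_T$ are $\dim T$ and $\dim T+\sum d_i$, and similarly for $N^\circ$. Since $\dim N^\circ-\dim T+n=2\rk N+\sum d_i^2$, formula \eqref{eq:weights} gives
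\[
t_\pm=\rk N+\tfrac12\sum d_i(d_i\pm1).
\]

For the datum of Lemma \ref{lem:standard} we have $\sum d_i=|w|$ and $\rk N=n-pk+\frac12(|w|^2-\sum d_i^2)$. Hence $t_\pm=n-pk+\frac12|w|(|w|\pm1)$. By Lemma \ref{lem:hodge}, the proofs of Lemma \ref{lem:standard}, Proposition \ref{prop:affine} and Theorem \ref{thm:main} now apply to mixed Hodge modules, with these twists.

For the datum in the proof of Theorem \ref{thm:G} we have $t_+=\rk N'$. The base change in \eqref{eq:Gkernel} contributes $[e](e)$, and $\rk N'+e=n-\dim Y+\dim C$.
\end{proof}

\begin{thebibliography}{MQYZ}
\small
\bibitem[AE]{AE} A.~D'Agnolo, M.~Eastwood, \emph{Radon and Fourier transforms for $\mcd$-modules}, Adv. Math. 180 (2003), 452--485.
\bibitem[BB]{BB} A.~Beilinson, J.~Bernstein, \emph{A generalization of Casselman's submodule theorem}, in: Representation theory of reductive groups, Progr. Math. 40, Birkh\"auser, 1983.
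\bibitem[BG]{BG} T.~Braden, M.~Grinberg, \emph{Perverse sheaves on rank stratifications}, Duke Math. J. 96 (1999).
\bibitem[Bi]{Bi} A.~Bia\l ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973).
\bibitem[Br]{Br} J.-L.~Brylinski, \emph{Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques}, Ast\'erisque 140--141 (1986).
\bibitem[Bra]{Bra} T.~Braden, \emph{Hyperbolic localization of intersection cohomology}, Transform. Groups 8 (2003).
\bibitem[BT]{BT} A.~Borel, J.~Tits, \emph{Groupes r\'eductifs}, Publ. Math. IH\'ES 27 (1965).
\bibitem[CD]{CD} Q.~Chen, B.~Dirks, \emph{On $V$-filtration, Hodge filtration and Fourier transform}, Selecta Math. 29 (2023); arXiv:2111.04622.
\bibitem[Di]{Di} B.~Dirks, \emph{Fourier transform and Radon transform for mixed Hodge modules}, arXiv:2405.19127.
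\bibitem[DR]{DR} A.~Duncan, Z.~Reichstein, \emph{Versality of algebraic group actions and rational points on twisted varieties}, J. Algebraic Geom. 24 (2015).
\bibitem[EM]{EM} S.~Evens, I.~Mirkovi\'c, \emph{Fourier transform and the Iwahori-Matsumoto involution}, Duke Math. J. 86 (1997).
\bibitem[Gy]{Gy} A.~Gyoja, \emph{Theory of prehomogeneous vector spaces without regularity condition}, Publ. RIMS 27 (1991).
\bibitem[HK]{HK} R.~Hotta, M.~Kashiwara, \emph{The invariant holonomic system on a semisimple Lie algebra}, Invent. Math. 75 (1984).
\bibitem[HTT]{HTT} R.~Hotta, K.~Takeuchi, T.~Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Progr. Math. 236, Birkh\"auser, 2008.
\bibitem[Ka]{Ka} M.~Kashiwara, \emph{Representation theory and $D$-modules on flag varieties}, Ast\'erisque 173--174 (1989).
\bibitem[KL]{KL} N.~Katz, G.~Laumon, \emph{Transformation de Fourier et majoration de sommes exponentielles}, Publ. Math. IH\'ES 62 (1985).
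\bibitem[Ma]{Ma} C.~Marastoni, \emph{Grassmann duality for $\mcd$-modules}, Ann. Sci. \'Ecole Norm. Sup. 31 (1998).
\bibitem[MQYZ]{MQYZ} J.-J.~Ma, C.~Qiu, Z.~Yun, J.~Zou, \emph{Theta correspondence and Springer correspondence}, arXiv:2512.13020.
\bibitem[MT]{MT} C.~Marastoni, T.~Tanisaki, \emph{Radon transforms for quasi-equivariant $\mcd$-modules on generalized flag manifolds}, arXiv:math/9911095.
\bibitem[Ra]{Ra} A.~Ramanathan, \emph{Equations defining Schubert varieties and Frobenius splitting of diagonals}, Publ. Math. IH\'ES 65 (1987).
\bibitem[Re]{Re} T.~Reichelt, \emph{A comparison theorem between Radon and Fourier-Laplace transforms for D-modules}, Ann. Inst. Fourier 65 (2015), 1577--1616.
\bibitem[Sa]{Sa} M.~Saito, \emph{Mixed Hodge modules}, Publ. RIMS 26 (1990).
\bibitem[Si]{Si} R.~Singh, \emph{A Robinson-Schensted correspondence for partial permutations}, arXiv:2010.13918.
\bibitem[Vi]{Vi} G.~Viennot, \emph{Une forme g\'eom\'etrique de la correspondance de Robinson-Schensted}, Lecture Notes in Math. 579, Springer, 1977.
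\bibitem[Ya]{Ya} K.~Yahiro, \emph{Radon transforms of twisted D-modules on partial flag varieties}, arXiv:1701.02655.
\end{thebibliography}

\end{document}
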